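\documentclass[10pt]{amsart}
\usepackage{amsmath, amssymb, enumerate}

\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{pro}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{exa}[thm]{Example}

\newcommand{\cg}{\mathcal G}
\newcommand{\cw}{\mathcal W}
\DeclareMathOperator{\cl}{cl}

\begin{document}
\title{Symmetric Rigidity Matroids That Do Not Extend}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
  Dewar and Vermant conjectured that, for each $d\geq 2$ and infinitely
  many $n$, some symmetric abstract $d$-rigidity matroid on $K_n$ belongs
  to no abstract $d$-rigidity family.  We prove this conjecture in a
  stronger form.  For every $n\geq 17d$, there is such a matroid that has
  no extension to a symmetric abstract $d$-rigidity matroid even on
  $K_{n+1}$.  Examples can be obtained from the $n$th member of any family
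  by removing one isomorphism class of bases.  Furthermore, this behavior
  is typical: for fixed $d$, the proportion of symmetric abstract
  $d$-rigidity matroids on $K_n$ that extend to $K_{n+1}$ tends to zero
  doubly exponentially fast in $n$.
\end{abstract}

\maketitle

\section{Introduction}

The standard matroids of rigidity theory are defined on all complete
graphs at once, whereas the axioms that describe them concern a single
complete graph.  In this paper we show that, in every dimension greater
than one, very few of the symmetric matroids allowed by these axioms can
be continued to a larger complete graph.

We start with the setting; see \cite{gss,wh:md} for fuller accounts.
Abstract rigidity matroids were introduced by Graver~\cite{gr:rm}.  By a
theorem of Nguyen~\cite{ng:ar}, for $n\geq d+2$, a matroid on the edges of
$K_n$ is an \emph{abstract $d$-rigidity matroid} if and only if its rank
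is $dn-\binom{d+1}{2}$ and every copy of $K_{d+2}$ is a circuit; we take
this as the definition.  Such a matroid is \emph{symmetric} if every
permutation of the vertices induces an automorphism.  An \emph{abstract
$d$-rigidity family} is a sequence of symmetric abstract $d$-rigidity
matroids $M_n$ on $K_n$ in which each $M_n$ is the restriction of
$M_{n+1}$.  The best-known families are the generic rigidity matroids,
Kalai's hyperconnectivity matroids~\cite{ka:hc}, and Whiteley's cofactor
matroids~\cite{wh:md}.

For $d=1$, the cycle matroid of $K_n$ is the only abstract rigidity
matroid.  Families with $d=2$ were studied by Tyomkyn~\cite{ty:pr}, who
also considered the extent to which his results carry over to individual
symmetric matroids.  Dewar and Vermant~\cite{dv:cp} showed that, for
infinitely many $n$, there is a symmetric abstract $2$-rigidity matroid on
$K_n$ that lies in no family, and they conjectured that the same is true
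for each $d\geq 2$ \cite[Conjecture 4.1]{dv:cp}.  They also raised the
problem of extending their results to the hyperconnectivity and cofactor
matroids \cite[Section 4.1]{dv:cp}.

We prove their conjecture, with examples for all $n\geq 17d$.  Our
examples fail to extend by even one vertex.  The idea of altering a known
matroid along the copies of a specially chosen basis is due to Dewar and
Vermant.  What allows us to work in all dimensions is a collection of
graphs, which we call good wheels, whose relevant properties follow from
the axioms together with the existence of a one-vertex extension.  No
geometric realization, and no description of the circuits of a particular
matroid, is needed.  Consequently the construction applies to every
family, including the hyperconnectivity and cofactor families.  For the
same reason it yields a statement about proportions: almost no symmetric
abstract $d$-rigidity matroid extends.

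Section~\ref{sec:prelim} collects basic facts about abstract rigidity
matroids and about removing bases from a matroid.  In
Section~\ref{sec:transfer} we show that a matroid that extends by one
vertex is closed under a certain operation on bases, which we call
transfer.  Wheels are introduced in Section~\ref{sec:wheels}; the main
result there is that, in the presence of transfer, adding any edge to a
good wheel produces a spanning circuit.  The conjecture, and the bound on
the proportion of matroids that extend, are deduced in
Section~\ref{sec:main}.

For standard matroid terminology we refer to~\cite{ox:mt}.

\section{Preliminaries}\label{sec:prelim}

The two lemmas in this section are known.  Their proofs are short, and we
include them to keep the paper self-contained.

\subsection{Notation and terminology}

Throughout, $d\geq 2$ is fixed and $\rho(n)=dn-\binom{d+1}{2}$; thus
$\rho(d)=\binom d2$.  We write $X+e$ and $X-e$ for $X\cup\{e\}$ and
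$X\setminus\{e\}$.  For a finite set $U$, the set of two-element subsets
of $U$ is denoted by $K(U)$, and we identify a graph on $U$ with its edge
set.  For $v\notin U$, we set $vU=\{vu : u\in U\}$.  If $v$ is a vertex of
a graph $G$, then $G-v$ is the graph obtained by deleting $v$.

Let $M$ be an abstract $d$-rigidity matroid on $K(V)$, with rank function
$r$ and closure operator $\cl$.  For $U\subseteq V$, a \emph{basis on $U$}
is a basis of the restriction $M|K(U)$.  We say that $M$ is
\emph{extendable} if, for a new vertex $v'$, it is the restriction of a
symmetric abstract $d$-rigidity matroid on $K(V+v')$.  Every member of a
family is extendable.

\subsection{Adding a vertex of degree $d$}

The following facts are standard; see~\cite{gss}.

\begin{lem}\label{lem:basic}
  Let $M$ be an abstract $d$-rigidity matroid on $K(V)$.
  \begin{enumerate}[\rm (1)\,]
  \item If $D\subseteq U\subseteq V-v$ with $v\in V$ and $|D|=d$, then
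    $K(U+v)\subseteq\cl(K(U)\cup vD)$.
  \item If $U\subseteq V$ and $|U|\geq d$, then $r(K(U))=\rho(|U|)$.
  \item If $v\in V$, $X\subseteq K(V-v)$, and $D$ is a $d$-element subset
    of $V-v$, then $r(X\cup vD)=r(X)+d$.
  \end{enumerate}
\end{lem}

\begin{proof}
  For $u\in U\setminus D$, the only edge of the circuit $K(D+u+v)$ that is
  not in $K(U)\cup vD$ is $uv$.  This gives (1).

  For (2), start with a $d$-element subset of $U$ and add vertices one at
  a time, first to reach $U$ and then to reach $V$.  The initial complete
  graph has rank at most $\rho(d)$ and, by (1), each step raises the rank
  by at most $d$.  The final rank is $\rho(|V|)$, so equality holds
  throughout.

  Parts (1) and (2) give (3) when $X=K(V-v)$.  For any other $X$,
  submodularity then gives $r(X\cup vD)-r(X)\geq d$, and the reverse
  inequality is clear.
\end{proof}

By parts (2) and (3), joining a new vertex to exactly $d$ vertices of a
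basis on $U$ gives a basis on the enlarged vertex set.  This operation is
called \emph{$0$-extension}.

\subsection{Free bases}

A basis $B$ of a matroid on $E$ is \emph{free} if $B+e-f$ is a basis for
all $e\in E\setminus B$ and $f\in B$; equivalently, $B+e$ is a circuit for
all $e\in E\setminus B$.  Two bases are \emph{adjacent} if their symmetric
difference has two elements.  The next lemma reverses circuit-hyperplane
relaxation for several bases at once; for the relation between free bases
and relaxation, see~\cite{fv:mr}.

\begin{lem}\label{lem:tighten}
  Let $M$ be a matroid of rank $k$ on $E$, with $0<k<|E|$, and let $\cg$
  be a set of pairwise nonadjacent free bases of $M$.  The function $r'$
  given by
  $$
  r'(X)=
  \begin{cases}
    k-1 & \text{if $X\in\cg$,}\\
    r(X) & \text{otherwise}
  \end{cases}
  $$
  is the rank function of a matroid $M_\cg$ of rank $k$ on $E$.
\end{lem}

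\begin{proof}
  Clearly $0\leq r'(X)\leq |X|$ and $r'(E)=k$.  Proper subsets of members
  of $\cg$ have rank at most $k-1$, so $r'$ is order-preserving.  To prove
  submodularity, it suffices to show that
  $$
  r'(X+e)+r'(X+f)\geq r'(X)+r'(X+e+f)
  $$
  for distinct $e,f\notin X$.  This follows from the submodularity of $r$
  unless one of the sets on the left, say $X+f$, is in $\cg$.  In that
  case $X+e$ is a basis of $M$, since $X+f$ is free, and $X+e\notin\cg$,
  since it is adjacent to $X+f$.  Both sides then equal $2k-1$.
\end{proof}

\section{The transfer property}\label{sec:transfer}

In this section we isolate the only consequence of extendability that we
need.

Let $M$ be an abstract $d$-rigidity matroid on $K(V)$, let $B$ be a basis
on $U$, and let $v\in V\setminus U$.  Suppose that $D$ is a $d$-element
subset of $U$ with $K(D)\subseteq B$, that $b\in D$, and that
$x\in U\setminus D$ is adjacent in $B$ to $b$ and to at least $d-2$ other
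vertices of $D$.  We say that the graph
$$
(B-xb)\,\cup\, v(D+x)
$$
is obtained from $B$ by \emph{transfer}.  Thus we attach $v$ to the clique
$D$ and then move one end of the edge $xb$ from $b$ to $v$.  The matroid
$M$ has the \emph{transfer property} if every graph obtained in this way
is a basis on $U+v$.  Transfer is a special case of two familiar
operations: it is a $1$-extension on the edge $xb$, and it is a vertex
split of $b$ (see~\cite{wh:md}).

The next proposition is proved by duplicating a vertex.  We claim no
novelty for this device; compare the treatment of plane families
in~\cite{ty:pr}.

\begin{pro}\label{pro:transfer}
  Every extendable abstract $d$-rigidity matroid has the transfer
  property.
\end{pro}

\begin{proof}
  Use the notation above and set $H=B-xb$.  We work in a symmetric
  abstract $d$-rigidity matroid on $K(V+v')$ that extends $M$.  The graph
  $H\cup v(D+x)$ has $\rho(|U|+1)$ edges, so it suffices to show that it
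  is independent.  Suppose it is not.  Since $H\cup vD$ is independent by
  Lemma~\ref{lem:basic}(3), we have $xv\in\cl(H\cup vD)$.  The
  transposition of $v$ and $v'$ fixes $H$, so also
  $xv'\in\cl(H\cup v'D)$.

  Set $Y=H\cup vD\cup v'D$.  Since $K(D)\subseteq H$, two applications of
  Lemma~\ref{lem:basic}(1) give $K(D+v+v')\subseteq\cl(Y)$.  In $\cl(Y)$,
  the vertex $x$ is adjacent to $v$, to $v'$, and to at least $d-2$
  vertices of $D$.  A third application therefore gives $xb\in\cl(Y)$.
  However, Lemma~\ref{lem:basic}(3), applied to $v'$ and then to $v$,
  gives
  $$
  r(Y+xb)=r(B)+2d=r(H)+1+2d=r(Y)+1.
  $$
  This contradiction completes the proof.
\end{proof}

\section{Wheels}\label{sec:wheels}

Throughout this section, $M$ is an abstract $d$-rigidity matroid on $K(V)$
that has the transfer property, and all graphs have their vertices in $V$.
In the first subsection we define wheels and give a sufficient condition
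for a wheel to be a basis on its vertex set.  In the second we single out
wheels that are free bases, and in the third we show that these wheels are
numerous and pairwise nonadjacent.

\subsection{Wheels and fans}

Let $C$ be a set of $d$ vertices, which we also regard as an alphabet, and
let $w=w_1w_2\cdots w_m$ be a word over $C$ with $m\geq 3$.  The
\emph{wheel} $G(w)$ consists of
\begin{itemize}
\item the complete graph on the \emph{core} $C$,
\item a cycle $v_1v_2\cdots v_m$ disjoint from $C$, called the \emph{rim},
  and
\item the \emph{spokes} $v_ia$, for $1\leq i\leq m$ and $a\in C-w_i$.
\end{itemize}
Indices are read modulo $m$.  We call $w_i$ the \emph{label} of $v_i$; it
is the one core vertex that is not adjacent to $v_i$.  Each rim vertex has
degree $d+1$, and $G(w)$ has $\binom d2+dm=\rho(d+m)$ edges.  A \emph{fan}
is defined in the same way, with a path in place of the rim cycle.

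We will apply the transfer property in the following form.

\begin{lem}\label{lem:reduce}
  Let $G$ be a graph on a set $U$ that contains $C$.  Let $u,v,x$ be
  distinct vertices of $U\setminus C$, and let $a,b$ be distinct vertices
  of $C$.  Suppose that
  \begin{enumerate}[\rm (1)\,]
  \item $(C-a)+u$ is a clique of $G$,
  \item the set of neighbors of $v$ is $(C-a)+u+x$, and
  \item the set of neighbors of $x$ in $C$ is $C-b$.
  \end{enumerate}
  If $(G-v)+xb$ is a basis on $U-v$, then $G$ is a basis on $U$.
\end{lem}

\begin{proof}
  Set $D=(C-a)+u$.  In $(G-v)+xb$, the vertex $x$ is adjacent to $b\in D$
  and to the $d-2$ vertices of $C\setminus\{a,b\}$, which are also in $D$.
  Hence $G$ is obtained from $(G-v)+xb$ by transfer.
\end{proof}

We refer to the passage from $G$ to $(G-v)+xb$ as \emph{reducing at}
$(u,v,x)$.  In a wheel, conditions (1)--(3) hold whenever $u,v,x$ are
consecutive on the rim, in either direction, and have labels $a,a,b$.
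After the reduction, $x$ is adjacent to the whole core.

A word is \emph{mixed} if it is not constant and it has two equal letters
in cyclically consecutive positions.

\begin{pro}\label{pro:mixed}
  If $w$ is mixed, then $G(w)$ is a basis on its vertex set.
\end{pro}

\begin{proof}
  Since $w$ is mixed, some consecutive rim vertices $u,v,x$ have labels
  $a,a,b$ with $a\neq b$.  Reduce at $(u,v,x)$.  The resulting graph is
  built from $K(C)$ by $0$-extensions: first add $x$, which is adjacent to
  all of $C$, and then follow what remains of the rim from $x$ to $u$.
  Each vertex after $x$ is adjacent to its predecessor and to $d-1$ core
  vertices.  The result follows from Lemma~\ref{lem:reduce}.
\end{proof}

\begin{exa}
  Let $d=2$ and $C=\{a,b\}$.  The wheel $G(aabb)$ is the triangular prism,
  which is therefore independent in every abstract $2$-rigidity family.
  The wheel $G(abab)$ is $K_{3,3}$, which is a circuit of the
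  $2$-hyperconnectivity matroid~\cite{ka:hc}.  Thus, in
  Proposition~\ref{pro:mixed}, it is not enough to assume that $w$ is not
  constant.
\end{exa}

\subsection{Good wheels}

Write $C=\{a_1,\ldots,a_{d-1},c\}$.  A word is \emph{good} if it has the
form
\begin{equation}\label{eq:good}
  (a_1a_1cc)^4\,(a_2a_2cc)^4\cdots(a_{d-1}a_{d-1}cc)^4\,(a_1a_1c)^2\,s,
\end{equation}
where exponents denote repetition and $s$ is any concatenation of the
blocks $a_1a_1c$ and $a_1a_1cc$.  A \emph{good wheel} is a graph that is
isomorphic to $G(w)$ for some good word $w$.

A \emph{run} of a word is a maximal set of cyclically consecutive
positions that carry the same letter.  In a good word, each run has length
one or two.  There are at least two runs of length one, and each of them
is the middle letter of a segment $a_1a_1ca_1a_1$.  Hence any three
cyclically consecutive positions carry exactly two distinct letters, and
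any four include two neighboring positions with equal letters.  The
following properties are immediate consequences.
\begin{itemize}
\item[(G1)] Every cyclic segment of length at least three, regarded as a
  word in its own right, is mixed.
\item[(G2)] Any five cyclically consecutive letters, read in either
  direction, contain a segment $aab$ with $a\neq b$.
\end{itemize}
(For (G1), note that any two positions in a word of length three are
cyclically consecutive.)  In $(aacc)^4$, the segment $aaccaa$ starts at
positions $1$, $5$, and $9$.  This gives a third property.
\begin{itemize}
\item[(G3)] For each $a\in C-c$, there are three segments $aaccaa$ whose
  sets of four middle positions are pairwise disjoint.
\end{itemize}

\begin{lem}\label{lem:fan}
  Let $P$ be the fan formed by the core of a good wheel, a path in its
  rim, and the spokes at the vertices of that path.  If $U$ is the vertex
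  set of $P$ and $e\in K(U)\setminus P$, then $P+e$ is a basis on $U$.
\end{lem}

\begin{proof}
  If $e$ joins a vertex $y$ of the path to the core, then $y$ is adjacent
  to all of $C$ in $P+e$.  Thus $P+e$ is built from $K(C)$ by
  $0$-extensions, starting with $y$ and proceeding along the path in both
  directions.  Otherwise $e$ joins two nonconsecutive vertices of the
  path.  It then closes up a segment of the path to form the rim of a
  wheel whose word is mixed, by (G1).  This wheel is a basis on its vertex
  set by Proposition~\ref{pro:mixed}, and the remaining vertices of the
  path can be added by $0$-extensions.
\end{proof}

We come to the main result of this section.

\begin{thm}\label{thm:free}
  Every good wheel with vertex set $V$ is a free basis of $M$.
\end{thm}

\begin{proof}
  Let $G=G(w)$ be such a wheel.  It is a basis by
  Proposition~\ref{pro:mixed}.  Fix $e\in K(V)\setminus G$ and $f\in G$,
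  and set $G'=G+e-f$.  We must show that $G'$ is a basis.  If $f$ is an
  edge of the rim, then $G-f$ is a fan and Lemma~\ref{lem:fan} applies.

  Next assume that $f$ is a spoke.  Shift the indices so that its end on
  the rim is $v_0$.  If $e$ is not incident with $v_0$, then $(G-v_0)+e$
  is a basis on $V-v_0$ by Lemma~\ref{lem:fan}.  Since $v_0$ has degree
  $d$ in $G'$, the graph $G'$ is a $0$-extension of this basis.

  Suppose instead that $e=v_0z$.  The rim has more than eight vertices, so
  the sets $\{v_1,\ldots,v_4\}$ and $\{v_{-1},\ldots,v_{-4}\}$ are
  disjoint.  Reversing the direction of the rim if necessary, we may
  assume that $z\notin\{v_1,\ldots,v_4\}$.  By (G2), for some
  $j\in\{1,2,3\}$ the vertices $v_j,v_{j+1},v_{j+2}$ have labels $a,a,b$
  with $a\neq b$.  Passing from $G$ to $G'$ changes neither the core, nor
  the spokes at these three vertices, nor the edges at $v_{j+1}$.  We may
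  therefore reduce $G'$ at $(v_j,v_{j+1},v_{j+2})$.  List the vertices of
  the reduced graph that are not in $C$ in the order
  $$
  v_{j+2},\ v_{j+3},\ \ldots,\ v_{m-1},\ v_0,\ v_1,\ \ldots,\ v_j.
  $$
  Each of them has exactly $d$ neighbors that are either in $C$ or earlier
  in the list.  For $v_{j+2}$, these are the vertices of $C$.  For $v_0$,
  they are $v_{m-1}$, the vertex $z$, and the core ends of its $d-2$
  remaining spokes.  For every other vertex, they are its predecessor and
  the core ends of its $d-1$ spokes.  Thus the reduced graph is built from
  $K(C)$ by $0$-extensions, and $G'$ is a basis by
  Lemma~\ref{lem:reduce}.

  Finally, assume that $f\in K(C)$, and let $a$ be an end of $f$ other
  than $c$.  Since $e$ has only two ends, (G3) provides consecutive rim
  vertices $u,v,x,x',v',u'$, with labels $a,a,c,c,a,a$, such that $e$ is
  incident with none of $v,x,x',v'$.  The sets $(C-a)+u$ and $(C-a)+u'$
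  are cliques of $G'$ since $a$ is an end of $f$.  We may therefore reduce
  $G'$ at $(u,v,x)$ and then at $(u',v',x')$.  The result is
  $$
  G''=(P+e-f)\,\cup\, xC\,\cup\, x'C\,\cup\,\{xx'\},
  $$
  where $P$ is the fan obtained from $G$ by deleting $v,x,x',v'$.  Now
  $G''$ contains every edge of the circuit $K(C+x+x')$ other than $f$, so
  $f\in\cl(G'')$.  Hence $\cl(G'')$ contains $P+e$, which is a basis on
  $V\setminus\{v,x,x',v'\}$ by Lemma~\ref{lem:fan}.  Applying
  Lemma~\ref{lem:basic}(1) to $x$ and then to $x'$ shows that $G''$ spans
  $K(V\setminus\{v,v'\})$.  Since $G''$ has $\rho(|V|-2)$ edges, it is a
  basis on $V\setminus\{v,v'\}$.  Two applications of
  Lemma~\ref{lem:reduce} now show that $G'$ is a basis.
\end{proof}

\subsection{Separating and counting good wheels}

The two results in this subsection concern only graphs; they do not
involve $M$.

\begin{lem}\label{lem:apart}
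  No two good wheels on the same vertex set have a symmetric difference of
  exactly two edges.
\end{lem}

\begin{proof}
  Suppose that $G$ and $G'=G+e-f$ are good wheels, where $e\notin G$ and
  $f\in G$.  In a good wheel, rim vertices have degree $d+1$ and core
  vertices have degree at least $d+7$.  Degrees in $G$ and $G'$ differ by
  at most one, so the two wheels have the same core, and each rim vertex
  has the same degree in both.  It follows that $e$ and $f$ have the same
  ends on the rim.  Since $e\neq f$ and $e$ does not lie in the core, each
  has exactly one end on the rim.  Thus $G$ and $G'$ have the same rim
  cycle, and their label sequences $w$ and $w'$ along this cycle differ in
  exactly one position.

  Each of $w$ and $w'$ has a special letter that carries all of its runs
  of length one, and every other letter occurs an even number of times.
  The word $w$ has at least two runs of length one, and any two of them
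  are at cyclic distance at least three.  Hence one of them is neither at
  nor next to the changed position, and so it is also a run of length one
  in $w'$.  Therefore $w$ and $w'$ have the same special letter.  However,
  changing one position changes the number of occurrences of some
  nonspecial letter by one.  This is impossible, since that number is even
  in both words.
\end{proof}

Let $N_d(n)$ be the number of isomorphism classes of good wheels on $n$
vertices.

\begin{lem}\label{lem:count}
  If $n\geq 17d$, then $N_d(n)\geq 1$ and
  $N_d(n)\geq 2^{(n-17d)/7}/(3n)$.
\end{lem}

\begin{proof}
  For a wheel on $n$ vertices, the word $s$ in \eqref{eq:good} must have
  length
  $$
  \ell=(n-d)-16(d-1)-6=n-17d+10.
  $$
  Write $\ell=7k+t$ with $6\leq t\leq 12$.  Then $k\geq 0$ and
  $k\geq(n-17d-2)/7$.  The integer $t$ is a sum of threes and fours, and
  there are two ways to concatenate a block of length three and a block of
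  length four.  Thus there are at least $2^k$ good words of length $n-d$.

  An isomorphism of good wheels preserves degrees, so it maps core to core
  and rim to rim.  Hence two good words give isomorphic wheels only if one
  is obtained from the other by a symmetry of the cycle together with a
  permutation of the letters.  All good words begin with the same segment,
  and this segment contains every letter, so the symmetry of the cycle
  determines the permutation.  Each isomorphism class therefore arises
  from at most $2n$ good words.  The bound follows since $2^{9/7}<3$.
\end{proof}

\section{Matroids that do not extend}\label{sec:main}

We now assemble the pieces.  For an $n$-element set $V$, let $\cw(V)$ be
the set of all good wheels with vertex set $V$.

\begin{thm}\label{thm:main}
  Let $d\geq 2$ and $|V|=n\geq 17d$.  Let $M$ be a symmetric abstract
  $d$-rigidity matroid on $K(V)$ that has the transfer property, and let
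  $\cg$ be a nonempty union of isomorphism classes in $\cw(V)$.  Then
  $M_\cg$ is a symmetric abstract $d$-rigidity matroid that does not have
  the transfer property.  In particular, $M_\cg$ is not extendable.
\end{thm}

\begin{proof}
  By Theorem~\ref{thm:free} and Lemma~\ref{lem:apart}, the members of
  $\cg$ are pairwise nonadjacent free bases of $M$.  Thus $M_\cg$ is a
  matroid of rank $\rho(n)$, by Lemma~\ref{lem:tighten}.  It is symmetric
  since both $M$ and $\cg$ are invariant under permutations of $V$.  A
  member of $\cg$ has no isolated vertex, so $M$ and $M_\cg$ have the same
  restriction to $K(U)$ for each proper subset $U$ of $V$.  In particular,
  every copy of $K_{d+2}$ is a circuit of $M_\cg$, so $M_\cg$ is an
  abstract $d$-rigidity matroid.

  The members of $\cg$ are wheels with mixed words, and they are not bases
  of $M_\cg$.  By Proposition~\ref{pro:mixed}, it follows that $M_\cg$
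  does not have the transfer property.  The last assertion follows from
  Proposition~\ref{pro:transfer}.
\end{proof}

Families exist in every dimension, and their members have the transfer
property by Proposition~\ref{pro:transfer}.  Taking $\cg$ to be a single
isomorphism class gives the following result, which contains the
conjecture of Dewar and Vermant.

\begin{cor}\label{cor:conj}
  Let $d\geq 2$ and $n\geq 17d$.  There is a symmetric abstract
  $d$-rigidity matroid on $K_n$ that is not extendable, and so belongs to
  no abstract $d$-rigidity family.  Moreover, such a matroid can be
  obtained from the $n$th member of any given family by removing the
  copies of one graph from its collection of bases.
\end{cor}

The graph in Corollary~\ref{cor:conj} does not depend on the family.  In
particular, the same graph serves for the generic rigidity,
hyperconnectivity, and cofactor matroids.

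Since Theorem~\ref{thm:main} applies to every symmetric matroid with the
transfer property, it also shows that such matroids are rare.

\begin{thm}\label{thm:rare}
  Let $d\geq 2$ and $n\geq 17d$.  Among the symmetric abstract
  $d$-rigidity matroids on $K_n$, the proportion that have the transfer
  property is at most
  $$
  2^{-N_d(n)}\,\leq\, 2^{-2^{(n-17d)/7}/(3n)}.
  $$
\end{thm}

\begin{proof}
  Consider the pairs $(M,\cg)$ in which $M$ is a symmetric abstract
  $d$-rigidity matroid on $K(V)$ with the transfer property and $\cg$ is a
  union, possibly empty, of isomorphism classes in $\cw(V)$.  For each $M$
  there are $2^{N_d(n)}$ choices of $\cg$, and each $M_\cg$ is a symmetric
  abstract $d$-rigidity matroid.  The map $(M,\cg)\mapsto M_\cg$ is
  injective.  Indeed, every member of $\cw(V)$ is a basis of $M$, so $\cg$
  is the set of members of $\cw(V)$ that are not bases of $M_\cg$; the
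  bases of $M$ are then those of $M_\cg$ together with the members of
  $\cg$.  This gives the first bound, and Lemma~\ref{lem:count} gives the
  second.
\end{proof}

Each property in the next corollary implies the transfer property, the
first two by Proposition~\ref{pro:transfer} and the last two because
transfer is a special case of the operation in question.

\begin{cor}
  Fix $d\geq 2$.  As $n\to\infty$, the proportion of symmetric abstract
  $d$-rigidity matroids on $K_n$ that have at least one of the following
  properties tends to zero:
  \begin{enumerate}[\rm (1)\,]
  \item the matroid belongs to an abstract $d$-rigidity family,
  \item the matroid is extendable,
  \item independence is preserved by $1$-extensions,
  \item independence is preserved by vertex splits.
  \end{enumerate}
\end{cor}

We have not tried to optimize the constants.  In particular, we do not
determine the least $n$ for which, in a given dimension, there is a
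symmetric abstract rigidity matroid on $K_n$ that belongs to no family.

\end{document}
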